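# Nonlinear Bloch geometry and all-band hydrodynamics of trapped superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hydrodynamics of a superfluid in an optical lattice depends on the Bloch wavefunctions of the atoms. Geometric corrections to it have been derived by projecting onto the lowest band. We remove the projection and obtain the effective action through first order in gradients, at any ratio of the chemical potential to the band gap. Its coefficients are determined by nonlinear Bloch states, and the known lowest-band tensors are their weak-coupling limits. The projected predictions are incomplete even at weak coupling. Interband mixing shifts the breathing frequency at the same order, and it reverses the sign of the shift in every shallow isotropic lattice potential in two and three dimensions. The phase of a breathing mode excited by a lattice ramp contains a path-dependent Berry phase. Modes of opposite angular momentum are split by the density derivative of the Hall conductivity, which replaces the band Berry curvature. For a bilayer lattice and a plaquette lattice, we give these effects explicitly at arbitrary chemical potential.

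## I. INTRODUCTION

A lattice acts on slow particles through its band energies and its Bloch wavefunctions. The energies fix the effective mass, while the wavefunctions supply Berry phases and anomalous velocities [1,2]. Collective modes of a trapped condensate [3] probe both. The effective mass rescales their frequencies [4], and Price and Cooper showed that the band Berry curvature splits modes of opposite angular momentum when the gap exceeds all other energies [5].

Wavefunctions also modify the interaction between atoms [6–8]. The closest work to ours is that of Zhang [6], who projected a contact interaction onto the lowest band and expanded it in momentum. This gives a participation factor $M$, its momentum curvature $M''_{\alpha\beta}$, and a time-reversal-odd tensor $S_{\alpha\beta}$, among other quantities. These three were related to the amplitude, frequency, and phase of a breathing mode excited by a change of the lattice. However, the interaction also mixes higher bands into the condensate. We will see that the mixing contributes at the same order as $M''$ and $S$.

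Several results are known without projection. At zeroth order in gradients, the hydrodynamics follows from the energy of nonlinear Bloch states [9–11], and the resulting stiffness and compressibility have been measured [12,13]. Huang, Xu, and Wu found interaction corrections to the Hall conductivity of a uniform condensate [14]. Berry curvatures of nonlinear bands have been computed [15], and the adiabatic phase of a nonlinear eigenstate is known to differ from Berry's [16]. To our knowledge, there is no unprojected hydrodynamics at first order in gradients, where $S$ and the Berry curvature enter.

In this paper, we derive that theory from the Gross–Pitaevskii (GP) equation. The method combines Whitham's averaged Lagrangian [17] with the geometric structure of the wave-packet Lagrangian of Sundaram and Niu [18]. It keeps all bands and does not expand in the interaction. For lattices with inversion symmetry, the action reduces to an equation of state, a stiffness, two geometric tensors, and a Berry connection, all of which depend on the density.

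The theory changes three measurable predictions:

1. The breathing frequency acquires an interband term. It reverses the projected shift in shallow lattices and in the tight-binding example of Ref. [6].
2. In an isotropic lattice, the term containing $S$ can be removed by redefining the phase field. The breathing phase after a ramp depends on $S$ only in combination with a Berry phase along the ramp.
3. The splitting of Ref. [5] is extended to arbitrary interaction strength.

Section II derives the effective action and its weak-coupling limit. Section III treats ground states, collective modes, and ramps, and states the range of validity. Section IV applies the results to a harmonic trap, Sec. V gives three examples, and Sec. VI concludes. Appendices A, B, and C contain the details of the action, the modes, and the examples.

## II. EFFECTIVE THEORY WITHOUT BAND PROJECTION

We consider a condensate in $d=2$ or $3$ dimensions ($\hbar=1$),

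$$i\partial_t\psi=\big[H_0+U(\mathbf r)+g|\psi|^2\big]\psi ,\qquad g>0. \tag{1}$$

The lattice Hamiltonian $H_0$ is either a continuum operator with periodic scalar and vector potentials or a finite-range tight-binding operator. It may depend on slowly varying control parameters $\lambda(t)$. The external potential $U$ varies slowly in space.

Let $h(\mathbf k)=e^{-i\mathbf k\cdot\mathbf r}H_0e^{i\mathbf k\cdot\mathbf r}$ act on cell-periodic functions, and write $v_\alpha=\partial_{k_\alpha}h$ and $h_{\alpha\beta}=\partial_{k_\alpha}\partial_{k_\beta}h$. Angular brackets denote averages over a unit cell, or over its sites.

We introduce a field $\Psi(\mathbf r,\mathbf x)$ that is periodic in the cell coordinate $\mathbf x$, with the Lagrangian density

$$\mathcal L=\langle\Psi|i\partial_t-U-h(-i\nabla)|\Psi\rangle-\frac g2\langle|\Psi|^4\rangle , \tag{2}$$

where $\nabla$ acts on $\mathbf r$. Every solution of Eq. (2) gives an exact solution $\psi(\mathbf r)=\Psi(\mathbf r,\mathbf r)$ of Eq. (1).

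### A. Nonlinear Bloch states

At mean density $n$ and quasimomentum $\mathbf k$, define

$$e(n,\mathbf k)=\min_{\langle u|u\rangle=1}\Big[n\langle u|h(\mathbf k)|u\rangle+\frac{gn^2}{2}\langle|u|^4\rangle\Big]. \tag{3}$$

The minimizer $u(n,\mathbf k,\lambda)$ is a nonlinear Bloch state. It satisfies

$$(h+gn|u|^2)u=\mu u,\qquad \mu=\partial_ne . \tag{4}$$

The second variation of Eq. (3) is $n\,\mathrm{Re}\langle w|\mathcal Hw\rangle$, where

$$\mathcal Hw=(h+2gn|u|^2-\mu)w+gn\,u^2w^* . \tag{5}$$

This operator is real-linear and symmetric with respect to $\mathrm{Re}\langle\cdot|\cdot\rangle$.

We assume that $u$ is unique up to a phase and that $\mathcal H$ has a positive gap on the functions orthogonal to $u$. We also assume that the uniform ground state is at $\mathbf k=0$, with positive stiffness and compressibility. At weak coupling, these conditions follow from a nondegenerate quadratic band minimum. For a purely scalar lattice potential, the gap condition holds at $\mathbf k=0$ for every $n$, because $u$ is the positive ground state of $h+gn|u|^2$.

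The small parameter $\epsilon$ counts slow derivatives of $n$, $\mathbf k$, $U$, and $\lambda$, measured in microscopic units. In a trap it is of the order of the trap frequency divided by the chemical potential, when the latter is comparable with the band scales. The ratio of $gn$ to the band gap is arbitrary.

### B. Effective action

We parametrize the field as

$$\Psi=\sqrt n\,e^{i\theta}\Big[\sqrt{1-\langle w|w\rangle}\;u(n,\mathbf k,\lambda)+w\Big],\qquad \mathbf k\equiv\nabla\theta,\quad\langle u|w\rangle=0 . \tag{6}$$

Then $n$ is exactly the cell-averaged density. The remainder $w$ is gapped and is $O(\epsilon)$. Eliminating it (Appendix A1) gives our main result,

$$\boxed{\;\mathcal L=-n(\partial_t\theta+U)-e(n,\mathbf k)-n\,\mathrm{Im}\langle u|\partial_tu\rangle-n\,\mathrm{Im}\langle u|v_\alpha|\partial_\alpha u\rangle+O(\epsilon^2)\;} \tag{7}$$

Here $\partial_t$ and $\partial_\alpha$ act on $u$ through all its arguments, and $\mathbf k$ need not be small. The first two terms are the known zeroth-order theory [9,10]. The last two are the complete first-order correction. Because $\partial_{k_\alpha}e=n\langle u|v_\alpha|u\rangle$, a change of the phase of $u$ is compensated to this order by the opposite change of $\theta$.

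For motion near the ground state we expand in $\mathbf k$. We assume inversion symmetry; threefold and noncentrosymmetric cubic lattices are discussed in Appendix A2. We fix the phase of $u$ by

$$\langle u(n,0,\lambda)|u(n,\mathbf k,\lambda)\rangle>0,\qquad \langle u|\partial_nu\rangle_{\mathbf k=0}=0 .$$

Then

$$\mathcal L=-n(\partial_t\theta+U)-e(n)-\tfrac12D_{\alpha\beta}k_\alpha k_\beta+s_{\alpha\beta}(\partial_\alpha n)k_\beta+\tfrac12\sigma_{\alpha\beta}k_\alpha\partial_tk_\beta+n\mathcal A\cdot\dot\lambda . \tag{8}$$

All coefficients are evaluated at $\mathbf k=0$. With $u_\alpha\equiv\partial_{k_\alpha}u=-\mathcal H^{-1}v_\alpha u$, they are

$$\begin{aligned}
D_{\alpha\beta}&=n\big[\langle u|h_{\alpha\beta}|u\rangle+2\,\mathrm{Re}\langle u|v_\alpha|u_\beta\rangle\big],\\
s_{\alpha\beta}&=-gn\,\mathrm{Im}\langle u^2|u_\alpha u_\beta\rangle-n\,\mathrm{Im}\langle v_\alpha u_\beta+v_\beta u_\alpha+h_{\alpha\beta}u|\partial_nu\rangle,\\
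\sigma_{\alpha\beta}&=-2n\,\mathrm{Im}\langle u_\alpha|u_\beta\rangle\equiv n\,\Omega_{\alpha\beta}(n),\\
\mathcal A&=-\mathrm{Im}\langle u|\partial_\lambda u\rangle .
\end{aligned} \tag{9}$$

The stiffness $D$ and the tensor $s$ are symmetric. The tensor $\Omega(n)$ is the Berry curvature of the nonlinear Bloch state. Up to a sign convention, $\sigma$ is the dc Hall conductivity studied in Ref. [14] (Appendix A1).

### C. Weak-coupling limit

Let $u^0$ be the linear Bloch state of the lowest band. Its energy $E(\mathbf k)$ has the minimum $E(0)=0$ and the mass tensor $m$. Write $\tilde u=|u^0|^2u^0$, and let $\mathcal R$ be the inverse of $h-E$ on the higher bands. Then $u=u^0-gn\mathcal R\tilde u+O(g^2)$, and

$$e(n,\mathbf k)=nE+\tfrac12gMn^2-g^2Yn^3+O(g^3),\qquad M=\langle|u^0|^4\rangle . \tag{10}$$

Two interband quantities appear in this limit,

$$Y=\langle\tilde u|\mathcal R|\tilde u\rangle\ge0,\qquad \Gamma=\mathrm{Im}\langle\tilde u|\mathcal R|\partial_\lambda u^0\rangle . \tag{11}$$

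The quantity $Y$ vanishes only if $|u^0|$ is constant on its support.

Table I lists the limits of all coefficients, which are derived in Appendix A3. The tensors $M''_{\alpha\beta}=\partial_{k_\alpha}\partial_{k_\beta}M$ and $S_{\alpha\beta}$ are exactly those of Ref. [6].

TABLE I. Coefficients of Eq. (8), their parity under time reversal of $H_0$, and their weak-coupling forms.

| Coefficient | Parity | Weak coupling | In the projected theory [6] |
|---|---|---|---|
| $\mu$ | $+$ | $gMn-3g^2Yn^2$ | first term only |
| $D_{\alpha\beta}$ | $+$ | $n(m^{-1})_{\alpha\beta}+\frac12gn^2M''_{\alpha\beta}$ | both terms |
| $s_{\alpha\beta}$ | $-$ | $gnS_{\alpha\beta}$ | present |
| $\sigma_{\alpha\beta}$ | $-$ | $n\Omega_{\alpha\beta}(0)$ | present |
| $\mathcal A$ | $-$ | $\mathcal A(0)+2gn\Gamma$ | absent |

Although $Y$ enters the energy at second order in $g$, its relative correction to $\mu$ is of first order. So is the relative correction of $M''$ to $D$. For example, the isotropic sound velocity $c^2=D\,\partial_n\mu$ obeys

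$$mc^2=\mu+\Big(\frac{mM''}{2M}-\frac{3Y}{M^2}\Big)\mu^2+O(\mu^3).$$

## III. HYDRODYNAMIC THEORY

### A. Ground state with external potential

Let $\mu_0$ be the chemical potential of the cloud, and put $\theta=-\mu_0t+\theta_0(\mathbf r)$. Through first order in $\epsilon$, Eq. (8) gives

$$\mu(n_0)=\mu_0-U,\qquad \nabla\cdot\mathbf j=0,\qquad j_\beta=D_{\alpha\beta}\partial_\alpha\theta_0-s_{\alpha\beta}\partial_\alpha n_0 , \tag{12}$$

with $n_0=0$ where $U>\mu_0$. The current $\mathbf j$ omits a divergence-free magnetization current.

We call a lattice *isotropic* if it has fourfold or sixfold symmetry in 2D, or cubic symmetry in 3D. Then $D$ and $s$ are scalars. For a trap of any shape, the solution is $\mathbf j=0$ and

$$\theta_0=\zeta(n_0),\qquad \zeta(n)=\int_0^n\frac{s(n')}{D(n')}\,dn' . \tag{13}$$

An anisotropic $s$ cannot be absorbed in this way. For instance, take weak coupling in 2D, a scalar mass, and $U=(K_xx^2+K_yy^2)/2$. Then

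$$\mathbf j=n_0\,\frac{S_{xy}}{M}\,\frac{K_x-K_y}{K_x+K_y}\;\hat{\mathbf z}\times\nabla U . \tag{14}$$

Indeed, this current has no divergence, and $\mathbf j/n_0-S\nabla U/M$ has no curl, as Eq. (12) requires. Thus $S$ drives a ground-state circulation that reverses when $K_x$ and $K_y$ are exchanged.

### B. Collective modes with external potential

Let $\vartheta$ be a small fluctuation of the phase, and define $\chi=1/\partial_n\mu(n_0)$. Through first order in $\epsilon$ (Appendix B1),

$$\chi\,\partial_t^2\vartheta+(2\mathbf b\cdot\nabla+\nabla\cdot\mathbf b)\,\partial_t\vartheta-\partial_\alpha(D_{\alpha\beta}\partial_\beta\vartheta)=0 , \tag{15}$$

$$b_\beta=\chi\,(\partial_nD_{\alpha\beta})\,\partial_\alpha\theta_0-\partial_\alpha\big(\chi s_{\alpha\beta}-\tfrac12\sigma_{\alpha\beta}\big). \tag{16}$$

The vector $\mathbf b$ is $O(\epsilon)$ and contains all first-order effects. For a zeroth-order mode $\vartheta=\rho(\mathbf r)e^{-i\omega t}$, it produces the shift

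$$\delta\omega=\frac{\int\mathbf b\cdot\mathrm{Im}(\rho^*\nabla\rho)\,d^dr}{\int\chi|\rho|^2\,d^dr}. \tag{17}$$

In a degenerate level, $\rho$ is chosen to diagonalize the numerator. A nondegenerate mode can be taken real, so it has no first-order shift.

### C. Isotropic lattices and lattice ramps

In an isotropic lattice, substitute $\theta=\Theta+\zeta(n,\lambda)$ in Eq. (8). The $s$ term cancels against the cross term of the stiffness energy. With $Z=\int_0^n\zeta\,dn'$, we also have

$$-n\partial_t\zeta=-\partial_t(n\zeta-Z)-\partial_\lambda Z\cdot\dot\lambda .$$

Up to total derivatives and $O(\epsilon^2)$ terms, the action becomes

$$\mathcal L=-n(\partial_t\Theta+U)-e-\tfrac12D(\nabla\Theta)^2+\tfrac12\sigma\,\hat{\mathbf z}\cdot(\nabla\Theta\times\nabla\partial_t\Theta)+(n\mathcal A-\partial_\lambda Z)\cdot\dot\lambda . \tag{18}$$

Here $\sigma\equiv\sigma_{xy}$, which vanishes for cubic lattices.

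At fixed $\lambda$, the tensor $s$ has disappeared. The three functions $\mu(n)$, $D(n)$, and $\sigma(n)$ therefore determine all mode frequencies at this order, with $\mathbf b=\frac12\hat{\mathbf z}\times\nabla\sigma(n_0)$.

During a ramp, the last term of Eq. (18) adds a contribution $\partial_t\gamma|_n$ to $\partial_t\Theta$, where

$$\gamma(n,t)=\int_{\lambda_i}^{\lambda(t)}\partial_n(n\mathcal A)\cdot d\lambda-\zeta(n,\lambda(t))+\zeta(n,\lambda_i). \tag{19}$$

The integral is the adiabatic phase of a nonlinear state [16], and it depends on the path. Since it also depends on $n$, it varies across the cloud and drives a flow.

### D. Discussion on validity

As in Ref. [6], we work in the classical-field limit $g\to0$ at fixed $gn$, where quantum fluctuations are negligible. Equation (7) is an asymptotic expansion of the GP equation, and we do not prove a bound on its remainder.

The $O(\epsilon^2)$ terms contain the quantum pressure, as well as the tensor $W$ and the quantum metric of Ref. [6]. They matter in a thin layer at the edge of the cloud. Without a lattice, this layer changes the frequencies at order $\epsilon^2$, up to logarithms [19]. We neglect it, as is usual in Thomas–Fermi hydrodynamics. The coefficients $D$, $s$, and $\sigma$ vanish at least linearly at the edge, so the first-order terms add no singularity there.

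Finally, a ramp must be slow compared with the gap of $\mathcal H$, although it may be fast compared with the trap period. A strictly instantaneous switch leaves interband oscillations, which a theory of $n$ and $\theta$ alone cannot describe.

## IV. SUPERFLUID DYNAMICS IN A HARMONIC TRAP

We now take an isotropic lattice and

$$U=\tfrac12Kr^2=\mu_0r^2/R^2,\qquad \omega_0=\sqrt{K/m},\qquad \xi=1-r^2/R^2 ,$$

where $m$ is the band mass. The zeroth-order modes solve

$$-\nabla\cdot\big[D(n_0)\nabla\rho\big]=\omega^2\chi(n_0)\,\rho . \tag{20}$$

Their spectrum is discrete (Appendix B2).

### A. Splitting of rotating modes

In 2D, $\nabla n_0=-K\chi\mathbf r$, so $\mathbf b=-\frac12K\chi(\partial_n\sigma)\,\hat{\mathbf z}\times\mathbf r$. For modes with angular momentum $\pm\ell$, Eq. (17) gives

$$\omega_{-\ell}-\omega_{\ell}=\ell K\,\frac{\int\chi|\rho|^2\,\partial_n[n\Omega(n)]_{n_0}\,d^2r}{\int\chi|\rho|^2\,d^2r}. \tag{21}$$

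This holds for every radial branch and every interaction strength. For constant $\Omega$ it reduces to the result $\ell K\Omega$ of Price and Cooper [5]. In general, each mode samples a different part of the density profile, so the splittings measure how the Hall conductivity depends on density.

### B. Breathing mode with weak lattice effects

Suppose that $mD/n-1$ and $n\mu''/\mu'$ are small, where primes on $\mu$ denote density derivatives. This is true at weak coupling in any lattice. It is also true at any coupling if the lattice only weakly deforms the condensate within a cell. The unperturbed breathing frequency is $\omega_B=\sqrt{d+2}\,\omega_0$ [3].

All results below involve one cloud average, with weight $n_0r^2d^dr$:

$$\langle f\rangle_B=\frac{(d+2)(d+4)}{4}\int_0^1\xi(1-\xi)^{d/2}f\,d\xi .$$

#### 1. Eigenfrequency

First-order perturbation theory (Appendix B2) gives

$$\frac{\delta\omega_B}{\omega_B}=\frac12\Big\langle\frac{mD}{n}-1+\frac{d}{d+2}\,\frac{n\mu''}{\mu'}\Big\rangle_B . \tag{22}$$

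The second term is the familiar effect of a modified equation of state [20]. At weak coupling, Table I and $\langle\xi\rangle_B=4/(d+6)$ give

$$\frac{\delta\omega_B}{\omega_B}=\frac{\mu_0}{d+6}\Big[\frac{mM''}{M}-\frac{12d}{d+2}\,\frac{Y}{M^2}\Big]. \tag{23}$$

The first term is the shift predicted in Ref. [6]. The second is of the same order and is never positive. The breathing frequency alone therefore does not measure $M''$.

#### 2. Amplitude and phase after a ramp

Let a ramp of duration $\tau$ turn on weak lattice effects, starting from $\mu=G\equiv gn$. Let $\delta\mu(G,t)$ be the change in the equation of state. In linear response (Appendix B3), the breathing oscillation left behind is

$$\begin{aligned}
\delta n&=\frac{\mu_0}{g}\Big(\frac{d}{d+2}-\frac{r^2}{R^2}\Big)\mathrm{Re}\big[\mathcal Ce^{-i\omega_Bt}\big],\\
\mathcal C&=\int dt\,e^{i\omega_Bt}\,\frac{d}{dt}\big\langle\partial_G\delta\mu+i\omega_B\,\partial_G\gamma\big\rangle_B .
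\end{aligned} \tag{24}$$

For $\omega_B\tau\ll1$, the amplitude is the final value of $\langle\partial_G\delta\mu\rangle_B$, which tends to $M-1$ at weak coupling. The oscillation is delayed by the mean time of the ramp plus a geometric time,

$$t_g=\frac{\langle\partial_G\gamma\rangle_B}{\langle\partial_G\delta\mu\rangle_B}\;\xrightarrow{\ \text{weak coupling}\ }\;\frac{4\int\Gamma\cdot d\lambda-mS}{M-1}. \tag{25}$$

Time reversal of $H_0$ preserves $\delta\mu$ and reverses $\gamma$. Hence $t_g$ is half the difference between the delays of two ramps with opposite synthetic fields.

The $S$ term in Eq. (25) reproduces the phase shift of Ref. [6]. The integral of $\Gamma$ is of the same order, so the phase is not a property of the initial and final lattices alone.

## V. EXAMPLES

The calculations for this section are given in Appendix C.

### A. Shallow optical lattice

Take a weak scalar potential $\sum_{\mathbf Q\ne0}V_{\mathbf Q}e^{i\mathbf Q\cdot\mathbf r}$ with isotropic symmetry. Let $E_Q=Q^2/2m_0$, where $m_0$ is the bare mass. To second order in the potential,

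$$Y=4\sum_{\mathbf Q}\frac{|V_{\mathbf Q}|^2}{E_Q^3},\qquad mM''=\frac{8Y}{d}.$$

For $\mu_0\ll E_Q$, Eq. (23) then gives

$$\frac{\delta\omega_B}{\delta\omega_B^{\rm projected}}=1-\frac{3d^2}{2(d+2)}=\begin{cases}-1/2,&d=2,\\-17/10,&d=3.\end{cases} \tag{26}$$

The projected shift has the wrong sign for every such potential, however small the ratio of $\mu_0$ to the gap.

### B. Bilayer square lattice

The example of Ref. [6] has the Bloch Hamiltonian

$$h=\Delta\tau_z-2t_1c_{\mathbf k}-t_2\tau_x-2t_3c_{\mathbf k}(\tau_x\cos\theta_3+\tau_y\sin\theta_3), \tag{27}$$

where $c_{\mathbf k}=\cos k_xa+\cos k_ya$, the $\tau_i$ are Pauli matrices in the layer index, and $t_{1,2,3}>0$. Define

$$T=t_2+4t_3,\qquad \varrho=\frac{t_3}{t_1+t_3},\qquad \beta=\frac{\mu_0}{T}.$$

To leading order in $\Delta$ and $\theta_3$, and for all $\beta$,

$$\frac{\delta\omega_B}{\omega_B}=\frac{\Delta^2}{4T^2}\big[\varrho F_1(\beta)-3F_2(\beta)\big], \tag{28}$$

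$$\begin{aligned}
F_1&=1-\frac{6}{\beta^3}\big[(2+\beta)\ln(1+\beta)-2\beta\big],\\
F_2&=\frac6{\beta^3}\Big[\frac{1+\beta}{3}+\frac12-\frac1{1+\beta}+\frac1{6(1+\beta)^2}-\ln(1+\beta)\Big].
\end{aligned}$$

For small $\beta$, the bracket in Eq. (28) is $(\varrho-\frac32)\beta$, whereas the projected theory gives $\varrho\beta$. Since $0<\varrho<1$, the signs are opposite for all hopping amplitudes. At large $\beta$ the bracket tends to $\varrho$, so the shift changes sign as atoms are added.

For a ramp from $\Delta=\theta_3=0$, the geometric delay is

$$t_g=\frac{t_3}{T\Delta^2}\Big[4\int\Delta\,d\theta_3+\frac{t_2\,\Delta\,\theta_3}{2(t_1+t_3)}\,\frac{\langle(1+\beta\xi)^{-2}\rangle_B}{\langle(1+\beta\xi)^{-3}\rangle_B}\Big]. \tag{29}$$

The parameters outside the integral take their final values. For $t_1=t_2=t_3$ and $\beta\ll1$, three ramps to the same final lattice give the following delays:

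- Turning on $\theta_3$ first gives the projected value.
- Turning on both parameters in proportion gives 9 times that value.
- Turning on $\Delta$ first gives 17 times that value.

### C. Plaquette lattice

To obtain a nonzero Berry curvature, divide a square lattice of spacing $a$ into four-site plaquettes. The hopping is $te^{i\theta_p}$ counterclockwise within a plaquette and $t'$ between plaquettes, with $t,t'>0$:

$$h=-\sum_{j=0}^3\big(te^{i\theta_p}e^{-i\mathbf k\cdot\mathbf d_j}+t'e^{i\mathbf k\cdot\mathbf d_j}\big)|j+1\rangle\langle j|+\mathrm{H.c.} \tag{30}$$

Here $\mathbf d_j=a(\cos\frac{\pi j}2,\sin\frac{\pi j}2)$, and $j$ is taken modulo 4.

For sufficiently small $\theta_p$, the unique band minimum is the uniform state at $\mathbf k=0$, by continuity from $\theta_p=0$. This state also minimizes the interaction energy, so it is the ground state at every density and $\mu=G$. With $J_\pm=t\cos\theta_p\pm t'$ and $J_0=t\sin\theta_p$, the nonlinear Berry curvature is exactly

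$$\Omega(n)=-2a^2t'J_0\,\frac{J_-(J_++G)-J_0^2}{\big[J_+(J_++G)-J_0^2\big]^2}. \tag{31}$$

If $0<J_-<J_0^2/J_+$, it changes sign with increasing density, without any phase transition.

To first order in $\theta_p$, we have $D=n/m$ and $\Omega(n)=\Omega(0)/(1+G/J_+)$. The dipole splitting from Eq. (21) is then

$$\omega_{-1}-\omega_1=K\Omega(0)\,\frac{2[\beta-\ln(1+\beta)]}{\beta^2},\qquad\beta=\frac{\mu_0}{t+t'} . \tag{32}$$

It is $2(1-\ln2)\approx0.61$ times the lowest-band value at $\beta=1$, and it decays as $2/\beta$ at strong coupling.

## VI. SUMMARY AND OUTLOOK

We have derived the hydrodynamic action of a lattice condensate through first order in gradients, without band projection. Nonlinear Bloch states determine all of its coefficients. The action contains the lowest-band tensors as limits and adds interband terms of the same order. These terms can reverse the breathing-frequency shift and dominate the phase after a ramp. The splitting of rotating modes is governed by $\partial_n(n\Omega)$ at any interaction strength.

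Equation (7) also applies to condensates moving at finite quasimomentum, which we have not explored. It remains open to bound the remainder uniformly across the edge of the cloud. It would also be interesting to learn whether Eq. (21) holds beyond the GP description, with $n\Omega$ replaced by the many-body Hall conductivity.

## APPENDIX A: DERIVATION OF THE EFFECTIVE ACTION

### 1. Elimination of the gapped modes

Write $\Psi=e^{i\theta}\varphi$. For a tight-binding model, $h(\mathbf k)=\sum_{\mathbf d}t_{\mathbf d}e^{i\mathbf k\cdot\mathbf d}$. Centering each bond at $\mathbf r$ gives

$$\begin{aligned}
\int\langle\Psi|h(-i\nabla)|\Psi\rangle&=\sum_{\mathbf d}\int e^{i[\theta(\mathbf r+\mathbf d/2)-\theta(\mathbf r-\mathbf d/2)]}\langle\varphi(\mathbf r-\tfrac{\mathbf d}2)|t_{\mathbf d}|\varphi(\mathbf r+\tfrac{\mathbf d}2)\rangle\\
&=\int\big[\langle\varphi|h(\mathbf k)|\varphi\rangle+\mathrm{Im}\langle\varphi|v_\alpha|\partial_\alpha\varphi\rangle+O(\epsilon^2)\big].
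\end{aligned} \tag{A1}$$

We used that the phase difference is $\mathbf k\cdot\mathbf d+O(\epsilon^2)$ and that $\sum_{\mathbf d}d_\alpha t_{\mathbf d}e^{i\mathbf k\cdot\mathbf d}=-iv_\alpha$. In the continuum, $h$ is quadratic in $\mathbf k$. Direct expansion then gives the same formula, with remainder $\langle|\nabla\varphi|^2\rangle/2m_0$.

Since $\langle\varphi|\varphi\rangle=n$, Eq. (2) becomes

$$\mathcal L=-n(\partial_t\theta+U)-\Big[\langle\varphi|h|\varphi\rangle+\frac g2\langle|\varphi|^4\rangle\Big]-\mathrm{Im}\langle\varphi|\partial_t\varphi\rangle-\mathrm{Im}\langle\varphi|v_\alpha|\partial_\alpha\varphi\rangle+O(\epsilon^2). \tag{A2}$$

Insert Eq. (6). Because $u$ minimizes Eq. (3), the square bracket equals $e+n\,\mathrm{Re}\langle w|\mathcal Hw\rangle+O(w^3)$. The last two terms each contain one slow derivative. After integration by parts, their part linear in $w$ is $2n\,\mathrm{Re}\langle w|f\rangle$, with $f=O(\epsilon)$.

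Stationarity in $w$ therefore gives $\mathcal Hw=f$ on the complement of $u$, at leading order. The gap of $\mathcal H$ makes the solution unique and $O(\epsilon)$. Substituting it changes $\mathcal L$ only at $O(\epsilon^2)$, and setting $w=0$ in Eq. (A2) gives Eq. (7).

No equation of motion is lost in this step. Variations of $n$, $\theta$, and $w$ span the directions $u$, $iu$, and their complement, up to terms with a slow derivative of $\delta\theta$. Equation (6) is thus an invertible change of variables order by order in $\epsilon$.

As a check, apply a uniform force to a uniform condensate near $\mathbf k=0$. Then $f=i\partial_tu$. Using $v_\alpha u=-\mathcal Hu_\alpha$, the current carried by $w$ is

$$2n\,\mathrm{Re}\langle w|v_\alpha u\rangle=-2n\,\mathrm{Re}\langle f|u_\alpha\rangle=-\sigma_{\alpha\beta}\,\partial_tk_\beta . \tag{A3}$$

This is the Hall current implied by Eq. (8).

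### 2. Expansion in momentum

Inversion symmetry gives $\partial_{k_\alpha}\mu=0$ and $\langle u|u_\alpha\rangle=0$ at $\mathbf k=0$. Differentiating Eq. (4) then gives $\mathcal Hu_\alpha=-v_\alpha u$. Differentiating $\partial_{k_\alpha}e=n\langle u|v_\alpha|u\rangle$ gives $D$.

In our gauge, $\mathrm{Im}\langle u|\partial_{k_\alpha}u_\beta\rangle=0$ at $\mathbf k=0$. Hence $\mathrm{Im}\langle u|u_\beta\rangle=k_\alpha\mathrm{Im}\langle u_\alpha|u_\beta\rangle+O(k^3)$. The time-derivative term of Eq. (7) therefore yields the $\sigma$ and $\mathcal A$ terms of Eq. (8).

The spatial term is

$$-n\,\mathrm{Im}\langle u|v_\alpha|\partial_nu\rangle\,\partial_\alpha n-n\,\mathrm{Im}\langle u|v_\alpha|u_\beta\rangle\,\partial_\alpha k_\beta .$$

The first coefficient is odd in $\mathbf k$ and the second is even. Expand the first to linear order and integrate the second by parts. The terms containing $\partial_nu_\beta$ cancel, leaving

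$$\Big\{\mathrm{Im}\langle u|v_\alpha|u_\beta\rangle-n\,\mathrm{Im}\big[2\langle u_\beta|v_\alpha|\partial_nu\rangle+\langle u|h_{\alpha\beta}|\partial_nu\rangle\big]\Big\}(\partial_\alpha n)k_\beta . \tag{A4}$$

The antisymmetric part is a total derivative because $\mathbf k=\nabla\theta$. In the first term, write $v_\alpha u=-\mathcal Hu_\alpha$. The Hermitian part of $\mathcal H$ contributes antisymmetrically, and its part acting on $w^*$ contributes $-gn\,\mathrm{Im}\langle u^2|u_\alpha u_\beta\rangle$. Symmetrizing the rest gives $s$ in Eq. (9).

The terms omitted from Eq. (8) have the forms $k^4$, $k^2\partial_tn$, $k^2\dot\lambda$, $k^3\partial n$, $k^2\partial k$, or are of higher order in $k$. The ground state has $k=O(\epsilon)$. These terms therefore affect neither the linear modes at first order in $\epsilon$ nor the linear response to a ramp.

For threefold symmetry in 2D, or a cubic group without inversion, Eq. (9) still holds because there is no invariant vector. The action gains third-rank terms of the forms $k^3$, $k^2\partial n$, and $k\,\partial k$. In an even trap, their contributions to the mode equation are $O(\epsilon)$ and odd under $\mathbf r\to-\mathbf r$. They do not shift frequencies at first order unless modes of opposite parity are degenerate.

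### 3. Weak-coupling coefficients

For a small correction $w\perp u^0$, the energy per particle changes by $\langle w|h-E|w\rangle+2gn\,\mathrm{Re}\langle w|\tilde u\rangle$. The minimum is at $w=-gn\mathcal R\tilde u$ and equals $-g^2n^2Y$. This gives Eq. (10), and hence $\mu$ and $D$ in Table I.

Write $u^0_{\alpha\beta}=\partial_{k_\alpha}\partial_{k_\beta}u^0$. Differentiating the linear eigenvalue equation twice at $\mathbf k=0$ gives

$$v_\alpha u^0_\beta+v_\beta u^0_\alpha+h_{\alpha\beta}u^0=-(h-E)u^0_{\alpha\beta}+(m^{-1})_{\alpha\beta}u^0 .$$

With $\partial_nu=-g\mathcal R\tilde u$, Eq. (9) becomes

$$s_{\alpha\beta}=gn\,\mathrm{Im}\big[\langle\tilde u|u^0_{\alpha\beta}\rangle-\langle(u^0)^2|u^0_\alpha u^0_\beta\rangle-M\langle u^0|u^0_{\alpha\beta}\rangle\big]+O(g^2). \tag{A5}$$

The imaginary part is the definition of $S_{\alpha\beta}$ in Ref. [6].

Finally, $\langle u^0|w\rangle=0$ implies $\langle u^0|\partial_\lambda w\rangle=-\langle\partial_\lambda u^0|w\rangle$. Thus

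$$\mathcal A-\mathcal A(0)=-2\,\mathrm{Im}\langle w|\partial_\lambda u^0\rangle=2gn\Gamma .$$

## APPENDIX B: COLLECTIVE MODES

### 1. Quadratic action

Let $\nu=-\partial_t\theta-U$ and $P(\nu)=\max_n[\nu n-e(n)]$. The action is stationary in $n$. To the required order we may therefore replace $\nu n-e$ by $P(\nu)$, and put $n=P'(\nu)$ in the remaining terms of Eq. (8).

For a fluctuation $\vartheta$, we have $\delta\nu=-\dot\vartheta$ and $\delta n=-\chi\dot\vartheta$. The quadratic contributions through first order in $\epsilon$ are:

- From $P$: $\frac12\chi\dot\vartheta^2$.
- From $D$: $-\frac12D_{\alpha\beta}\partial_\alpha\vartheta\,\partial_\beta\vartheta+\chi(\partial_nD_{\alpha\beta})\,\dot\vartheta\,\partial_\alpha\theta_0\,\partial_\beta\vartheta$.
- From $s$: $-\partial_\alpha(\chi s_{\alpha\beta}\dot\vartheta)\,\partial_\beta\vartheta\simeq-\partial_\alpha(\chi s_{\alpha\beta})\,\dot\vartheta\,\partial_\beta\vartheta$.
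- From $\sigma$: $\frac12\sigma_{\alpha\beta}\partial_\alpha\vartheta\,\partial_\beta\dot\vartheta\simeq\frac12(\partial_\alpha\sigma_{\alpha\beta})\,\dot\vartheta\,\partial_\beta\vartheta$.

Here $\simeq$ means equality up to a total derivative. The sum is

$$\mathcal L_2=\tfrac12\chi\dot\vartheta^2-\tfrac12D_{\alpha\beta}\partial_\alpha\vartheta\,\partial_\beta\vartheta+\dot\vartheta\,\mathbf b\cdot\nabla\vartheta , \tag{B1}$$

which gives Eqs. (15) and (16).

At the edge, $D$ and $s$ vanish, and $\nabla\cdot\mathbf j=0$ makes $\mathbf b$ tangential. Multiplying Eq. (15) by $\rho^*$ and integrating thus produces no boundary terms:

$$\omega^2\int\chi|\rho|^2-2\omega\int\mathbf b\cdot\mathrm{Im}(\rho^*\nabla\rho)=\int D_{\alpha\beta}\,\partial_\alpha\rho^*\,\partial_\beta\rho .$$

Expansion to first order in $\mathbf b$ gives Eq. (17).

### 2. Spectrum and breathing frequency

The eigenvalues of Eq. (20) are the stationary values of $\int D|\nabla\rho|^2/\int\chi|\rho|^2$. Both $D/\xi$ and $\chi$ lie between positive constants. By the min–max principle, each eigenvalue lies between fixed multiples of the corresponding lattice-free eigenvalue [3], so the spectrum is discrete.

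The same argument applies to the projected equation of Ref. [6], where $D\propto\xi(1+\eta\xi/2)$ with $\eta=m\mu_0M''/M$. Its spectrum is discrete and nonnegative for all $\eta>-2$. This includes the range $-2<\eta\le-1$ left open there.

For Eq. (22), write $\mu=\tilde gn+\delta\mu$ and $D=(n/m)(1+\delta_D)$, where $\tilde g$ is a reference coupling. Regard the small quantities $\delta\mu$ and $\delta_D$ as functions of $\nu=\mu_0\xi$, with $\delta\mu(0)=0$. To first order,

$$\chi=\frac{1-\delta\mu'}{\tilde g},\qquad D=\frac{\nu}{\tilde gm}\Big(1+\delta_D-\frac{\delta\mu}{\nu}\Big).$$

Put $p=d/2$. The volume element is proportional to $(1-\xi)^{p-1}d\xi$, and the unperturbed mode is $\rho\propto(p+1)\xi-1$. Its frequency does not depend on $\mu_0$. Varying the quotient gives

$$\frac{2\delta\omega_B}{\omega_B}=\Big\langle\delta_D-\frac{\delta\mu}{\nu}\Big\rangle_B+(p+2)\int_0^1(1-\xi)^{p-1}[(p+1)\xi-1]^2\,\delta\mu'\,d\xi . \tag{B2}$$

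Integration by parts gives $\langle\delta\mu/\nu\rangle_B=(p+2)\int_0^1(1-\xi)^{p+1}\delta\mu'\,d\xi$. We also have the identity

$$(1-\xi)^{p-1}[(p+1)\xi-1]^2-(1-\xi)^{p+1}=-p\,\frac{d}{d\xi}\big[\xi^2(1-\xi)^p\big].$$

After a second integration by parts, the $\delta\mu$ terms in Eq. (B2) sum to $\frac{p}{p+1}\langle\nu\,\delta\mu''\rangle_B$. Since $\nu\,\delta\mu''=n\mu''/\mu'$ to first order, this is Eq. (22).

### 3. Response to a ramp

For radial motion, the $\sigma$ term of Eq. (18) drops out. With $\vartheta=\delta\Theta$, the linearized equations are

$$\partial_t\delta n+\nabla\cdot(D\nabla\vartheta)=0,\qquad\partial_t\vartheta=-\delta n/\chi-\delta\mu+\dot\gamma .$$

Expand $\delta n=\chi\sum_jc_j\rho_j$ in modes normalized by $\int\chi\rho_j^2=1$, and define $f_j=\int\chi\rho_j(\delta\mu-\dot\gamma)$. Then $\ddot c_j+\omega_j^2c_j=-\omega_j^2f_j$. The solution starting from rest is

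$$c_j(t)=-f_j(t)+\int_{-\infty}^t\cos[\omega_j(t-t')]\,\dot f_j(t')\,dt' . \tag{B3}$$

For any function $f(G)$ with $G=\mu_0\xi$,

$$\int_0^1(1-\xi)^{p-1}[(p+1)\xi-1]\,f\,d\xi=\mu_0\int_0^1\xi(1-\xi)^p\,\partial_Gf\,d\xi .$$

The breathing component of $f$ is therefore $\mu_0\langle\partial_Gf\rangle_B\,[\xi-1/(p+1)]$. Inserting this in Eq. (B3) and integrating the $\ddot\gamma$ term by parts gives Eq. (24).

At weak coupling, $\zeta=mSG$ and $\partial_n(n\mathcal A)=\mathcal A(0)+4G\Gamma$. These give the limit in Eq. (25).

## APPENDIX C: CALCULATIONS FOR THE EXAMPLES

### 1. Shallow lattice

To first order in the potential, $u=1-\sum_{\mathbf Q}V_{\mathbf Q}e^{i\mathbf Q\cdot\mathbf x}/(E_Q+2G)$. The function $v_\alpha u$ is imaginary, and $\mathcal H$ acts on its Fourier components as $E_Q$. Equations (3) and (9) give the known second-order forms [12,21]

$$e=\frac{gn^2}2-n\sum_{\mathbf Q}\frac{|V_{\mathbf Q}|^2}{E_Q+2G},\qquad\frac{m_0D}{n}=1-\frac4d\sum_{\mathbf Q}\frac{|V_{\mathbf Q}|^2}{(E_Q+2G)^2}. \tag{C1}$$

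Expanding in $G$ and comparing with Table I gives the values of $Y$ and $M''$ in Sec. V A.

### 2. Bilayer lattice

Define $t_2+2t_3c_{\mathbf k}e^{i\theta_3}=T_{\mathbf k}e^{i\Phi_{\mathbf k}}$. The minimizer has the form

$$u=\big(\sqrt{1+z}\,e^{-i\Phi/2},\ \sqrt{1-z}\,e^{i\Phi/2}\big),$$

and its energy per particle is

$$e/n=-2t_1c_{\mathbf k}+\Delta z-T_{\mathbf k}\sqrt{1-z^2}+\tfrac12G(1+z^2).$$

For small $\Delta$, the minimum at $\mathbf k=0$ is at $z=-\Delta/(T+G)$. Also $u_\alpha=0$ and $1/m\approx2a^2(t_1+t_3)$. With $x=G/T$,

$$\mu=G+\frac{\Delta^2}{2T}\Big[1-\frac1{(1+x)^2}\Big],\qquad\frac{mD}n-1=\frac{\varrho\Delta^2}{2T^2}\Big[1-\frac1{(1+x)^2}\Big]. \tag{C2}$$

Equation (22) then gives Eq. (28), with

$$F_1=\langle1-(1+\beta\xi)^{-2}\rangle_B,\qquad F_2=\langle\beta\xi(1+\beta\xi)^{-4}\rangle_B .$$

Both integrals are elementary with the 2D weight $6\xi(1-\xi)$.

To first order in $\theta_3$, we have $\Phi=4t_3\theta_3/T$ and $\Phi''\equiv\partial_{k_x}^2\Phi=-2a^2t_2t_3\theta_3/T^2$. To leading order in $\Delta$, Eq. (9) gives $s=\frac12nT\Phi''\partial_nz$ and $\mathcal A\cdot d\lambda=\frac12z\,d\Phi$. Therefore

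$$\gamma=-\frac{1}{2T(1+x)^2}\int\Delta\,d\Phi-\frac{mSG}{1+x},\qquad S=\frac{\Delta\Phi''}{2T}=-\frac{a^2t_2t_3\theta_3\Delta}{T^3}. \tag{C3}$$

This value of $S$ agrees with Ref. [6]. Equations (C2), (C3), and (25) give Eq. (29).

### 3. Plaquette lattice

At $\mathbf k=0$, the ground state is $u=1$. The states $e_\pm$, with components $i^{\pm j}$, lie $2(J_+\mp J_0)$ above it. With $\kappa=k_x+ik_y$,

$$k_\alpha v_\alpha u=\frac a2\big[(1-i)(J_--J_0)\,\kappa^*e_+-(1+i)(J_-+J_0)\,\kappa\,e_-\big].$$

We seek a solution of $\mathcal Hu_\alpha=-v_\alpha u$ in the form

$$k_\alpha u_\alpha=\frac a2\big[(1-i)x_+\kappa^*e_++(1+i)x_-\kappa\,e_-\big],$$

with real $x_\pm$. For $A=x_++x_-$ and $B=x_+-x_-$, the equation becomes

$$(J_++G)A-J_0B=J_0,\qquad J_+B-J_0A=-J_- . \tag{C4}$$

Writing $N=J_+(J_++G)-J_0^2$, the solution is

$$A=\frac{2t'J_0}{N},\qquad B=-\frac{J_-(J_++G)-J_0^2}{N}.$$

Equation (9) gives $\Omega=a^2AB$, which is Eq. (31). It also gives

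$$\frac Dn=a^2(J_++J_-B-J_0A)=\frac{4a^2tt'}{t+t'}+O(\theta_p^2).$$

To first order in $\theta_p$, the zeroth-order modes are therefore those without a lattice. The dipole mode has weight $2(1-\xi)\,d\xi$ in Eq. (21), and $\partial_n(n\Omega)=\Omega(0)/(1+\beta\xi)^2$. Integration gives Eq. (32).
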